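\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^N}
\numberwithin{equation}{section}

\title{Nondegeneracy of the fractional bubble by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\'avila, del Pino and Sire that the extremals of the fractional Sobolev inequality are nondegenerate. It rests on reflections of the sphere and the triangle inequality, and needs no spherical harmonics, eigenvalue formulas or decay estimates.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is an elementary proof of the \emph{nondegeneracy} of the optimizers in the fractional Sobolev inequality
\begin{equation}\label{sob}
\|u\|_{L^{\frac{2N}{N-2s}}(\R^N)}\le C_{N,s}\,\|(-\Delta)^{s/2}u\|_{L^2(\R^N)} .
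\end{equation}
Throughout, $N\ge1$, $0<s<N/2$, and
$$
\lambda=N-2s,\qquad p=\frac{N+2s}{N-2s}>1 .
$$
The optimizers were determined by Aubin \cite{aubin} and Talenti \cite{talenti} for $s=1$, and by Lieb \cite{lieb} in general. They are the multiples of the \emph{bubbles}
$$
w_{\mu,\xi}(x)=\mu^{\lambda/2}w(\mu(x-\xi)),\qquad w(x)=\alpha\,(1+|x|^2)^{-\lambda/2},
$$
with $\mu>0$ and $\xi\in\R^N$. The constant $\alpha=\alpha_{N,s}>0$ is normalized so that each bubble solves
\begin{equation}\label{eq}
(-\Delta)^s u=u^p\quad\text{in }\R^N .
\end{equation}
See Chen, Li and Ou \cite{clo} for the classification of positive solutions.

\medskip
As in \cite{dps}, equations are understood in integral form. Thus $(-\Delta)^su=f$ means that, for every $x\in\R^N$,
\begin{equation}\label{riesz}
u(x)=\gamma\int_{\R^N}\frac{f(y)}{|x-y|^{\lambda}}\,dy
\end{equation}
with an absolutely convergent integral, where $\gamma=\gamma_{N,s}>0$ is the constant of the Riesz potential.

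\medskip
The study of concentrating solutions requires knowledge of the linearized equation
\begin{equation}\label{lin}
(-\Delta)^s\phi=p\,w^{p-1}\phi\quad\text{in }\R^N .
\end{equation}
For $(\mu,\xi)$ near $(1,0)$ we have $|\nabla_{\mu,\xi}\,w_{\mu,\xi}^p|\le Cw^p$. The integral form of \eqref{eq} for $w_{\mu,\xi}$ may therefore be differentiated in the parameters, which produces the solutions
\begin{equation}\label{Z}
Z_0=\frac\lambda2\,w+x\cdot\nabla w,\qquad Z_i=\partial_{x_i}w,\quad 1\le i\le N,
\end{equation}
of \eqref{lin}. Nondegeneracy is the assertion that they span all solutions. For $s=1$ this is classical, see \cite{rey}.

D\'avila, del Pino and Sire \cite{dps} proved it for bounded solutions and $0<s<1$. They improve the decay of $\phi$ by iteration, lift the equation to the sphere, and diagonalize the resulting operator in spherical harmonics. The Funk--Hecke formula gives the eigenvalues as quotients of Gamma functions, which are then seen to be distinct. The explicit spectrum on the sphere is also used by Chen, Frank and Weth \cite{cfw}, who treat the energy space for all $0<s<N/2$, and by Li, Liu, Tang and Xu \cite{lltx} for the critical Hartree equation. When the solution is not explicit, as in \cite{fls,mn}, radial solutions of the linearized equation are analyzed separately, by means of an extension problem and a monotonicity formula.

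\medskip
We keep the lift to the sphere from \cite{lieb,dps} and replace the remaining steps by one reflection argument. The closest precedent is due to Fall and Weth \cite{fw}. To prove \emph{nonradial} nondegeneracy for subcritical equations, they take the odd part of a solution with respect to a hyperplane and compare it with a directional derivative, using a Picone identity. We borrow this idea. Our comparison is instead the usual Perron--Frobenius argument for positive kernels (compare \cite{jentzsch,fls}), and the positivity of the reflected kernel is familiar from moving planes \cite{clo}. An extremal property of linear functions for monotone kernels on the sphere also appears in \cite[Section 4]{hnptw}.

Two observations turn these ideas into a complete proof. First, the dilation $Z_0$ and the translations $Z_i$ all become linear functions on the sphere. Since reflections exchange any two points of the sphere, no radial case is left over. Second, the comparison works in $L^1$, and the lifted solution is automatically integrable. Hence no decay, regularity or boundedness of $\phi$ is needed.

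\begin{theorem}\label{main}
Let $N\ge1$ and $0<s<N/2$. Every solution of \eqref{lin}, and in particular every bounded solution, is a linear combination of $Z_0,Z_1,\dots,Z_N$.
\end{theorem}

For bounded measurable $\phi$, the absolute convergence required in \eqref{riesz} is automatic, because $w^{p-1}(y)=O(|y|^{-4s})$. So the statement contains \cite[Theorem 1.1]{dps} in full.

\section{Proof of Theorem \ref{main}}

Let $\phi$ solve \eqref{lin}. We may assume that it is real valued.

\medskip
We first move to the unit sphere $\Sp\subset\R^{N+1}$. Put
$$
\rho(x)=\frac{2}{1+|x|^2},\qquad S(x)=\big(\rho(x)\,x,\ \rho(x)-1\big).
$$
The stereographic map $S$ is a bijection from $\R^N$ onto the set $\Omega$ obtained by removing the south pole from $\Sp$. For $\omega=S(x)$ and $\eta=S(y)$ one has
$$
|\omega-\eta|^2=\rho(x)\rho(y)\,|x-y|^2,\qquad d\eta=\rho(y)^N\,dy .
$$
The first identity follows by expanding $2-2\,\omega\cdot\eta$, and the second by letting $x\to y$ in the first. Since $w$ is a multiple of $\rho^{\lambda/2}$ and $w^p$ is a multiple of $\rho^{N-\lambda/2}$, there is a constant $\kappa>0$ such that
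\begin{equation}\label{lift}
\frac{\gamma\,w(y)^p\,dy}{w(x)\,|x-y|^{\lambda}}=\frac{\kappa\,d\eta}{|\omega-\eta|^{\lambda}} .
\end{equation}
Define $h$ on $\Omega$ and the operator $T$ by
$$
h(S(x))=\frac{\phi(x)}{w(x)},\qquad
Tf(\omega)=\kappa\int_{\Sp}\frac{f(\eta)}{|\omega-\eta|^{\lambda}}\,d\eta .
$$
By \eqref{lift}, equation \eqref{eq} for $w$ says that $T1=1$ on $\Omega$, and equation \eqref{lin} is equivalent to
\begin{equation}\label{sph}
h=p\,Th\quad\text{on }\Omega,
\end{equation}
with an absolutely convergent integral. As $|\omega-\eta|\le2$, this convergence implies $h\in L^1(\Sp)$. The solutions \eqref{Z} are
$$
Z_0=\frac\lambda2\,w\,S_{N+1},\qquad Z_i=-\frac\lambda2\,w\,S_i ,
$$
where $S_j$ is the $j$th component of $S$. Hence every linear function solves \eqref{sph}, and we must show that $h$ is linear. After subtracting a suitable linear function we may assume that
\begin{equation}\label{orth}
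\int_{\Sp}h(\omega)\,(\omega\cdot e)\,d\omega=0\quad\text{for all }e\in\R^{N+1},
\end{equation}
and the goal becomes $h=0$.

\medskip
Fix a unit vector $e\in\R^{N+1}$ and write
$$
\ell(\omega)=\omega\cdot e,\qquad \sigma\omega=\omega-2\ell(\omega)\,e,\qquad H=\{\omega\in\Sp:\ \ell(\omega)>0\}.
$$
We claim that $v=h-h\circ\sigma$ vanishes almost everywhere.

The reflection $\sigma$ is an isometry, so $T(f\circ\sigma)=(Tf)\circ\sigma$. Thus $v$ and $\ell$ both solve \eqref{sph} almost everywhere, and both are odd under $\sigma$. Folding the integral onto the hemisphere $H$, we obtain for almost every $\omega\in H$
\begin{equation}\label{fold}
v(\omega)=\int_H G(\omega,\eta)\,v(\eta)\,d\eta,\qquad
\ell(\omega)=\int_H G(\omega,\eta)\,\ell(\eta)\,d\eta,
\end{equation}
where
$$
G(\omega,\eta)=p\kappa\left(\frac1{|\omega-\eta|^{\lambda}}-\frac1{|\omega-\sigma\eta|^{\lambda}}\right).
$$
Because $|\omega-\sigma\eta|^2=|\omega-\eta|^2+4\,\ell(\omega)\ell(\eta)$, the kernel $G$ is symmetric and strictly positive on $H\times H$.

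By \eqref{orth} we have $\int_H v\,\ell=\int_{\Sp}h\,\ell=0$. So if the claim fails, $v$ takes both signs on subsets of $H$ of positive measure. The triangle inequality in \eqref{fold} is then strict:
$$
|v(\omega)|<\int_H G(\omega,\eta)\,|v(\eta)|\,d\eta\quad\text{for almost every }\omega\in H .
$$
Multiply by $\ell(\omega)>0$ and integrate. Tonelli's theorem, the symmetry of $G$ and the equation for $\ell$ give
$$
\int_H|v|\,\ell<\int_H|v(\eta)|\left(\int_H G(\eta,\omega)\,\ell(\omega)\,d\omega\right)d\eta=\int_H|v|\,\ell ,
$$
where all terms are finite since $v\in L^1(\Sp)$. This contradiction proves the claim.

\medskip
Finally, let $\omega\ne\eta$ be points of $\Omega$. The reflection $\sigma$ with $e=(\omega-\eta)/|\omega-\eta|$ sends $\omega$ to $\eta$, and $h\circ\sigma=h$ almost everywhere by the claim. Therefore
$$
h(\eta)=p\,Th(\sigma\omega)=p\,T(h\circ\sigma)(\omega)=p\,Th(\omega)=h(\omega).
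$$
So $h$ is a constant $c$. Since $T1=1$, equation \eqref{sph} reads $c=pc$, and $p>1$ forces $c=0$. \qed

\medskip
If \eqref{lin} is assumed to hold only on a set $E\subset\R^N$ of full measure, the same proof with $\Omega=S(E)$ gives the conclusion on $E$.

\end{document}
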